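\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\core}{core}

\title{Tournament Isomorphism and Twin Width: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe and Neuen gave an isomorphism test with running time
$k^{O(\log k)}n^{O(1)}$ for $n$-vertex tournaments of twin width at most $k$.
We give a short proof of their theorem. To an invariant binary relation we attach
a table of isomorphisms between its neighborhoods, which only has to be large
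enough to contain the restrictions of all global automorphisms. We show that
tables for two relations yield a table for their composition in polynomial time.
With this lemma, the algorithm becomes one loop that repeatedly takes a transitive
closure. It needs no Weisfeiler-Leman coloring, no reduction to homogeneous
tournaments, no individualization of vertices and no hypergraph isomorphism test.
\end{abstract}

\section{Introduction}

No automorphism of a tournament exchanges two vertices. The automorphism group
therefore has odd order, and it is solvable by the Feit-Thompson
Theorem~\cite{FeitT63}. Building on work of Luks~\cite{Luks82}, Babai and
Luks~\cite{BabaiL83} showed that the isomorphisms lying in a given solvable group
can be found in polynomial time, and they deduced an isomorphism test for
arbitrary tournaments with running time $n^{O(\log n)}$.

Faster algorithms are known for restricted inputs. Arvind, Ponomarenko and
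Ryabov~\cite{ArvindPR25} achieved time $k^{O(\log k)}n^{O(1)}$ for edge-colored
tournaments whose color classes of out-degree at most $k$ together form a strongly
connected spanning subgraph. Grohe and Neuen~\cite{GroheN26} obtained the same
bound for twin width, the parameter introduced by Bonnet, Kim, Thomass\'e and
Watrigant~\cite{BonnetKTW22}. Their theorem is the subject of this paper.

\begin{theorem}[Grohe and Neuen]\label{thm:main}
Given tournaments $T_1,T_2$ of order $n$ and an integer $k\geq1$, one can in time
$k^{O(\log k)}\cdot n^{O(1)}$ either compute the set of all isomorphisms from
$T_1$ to $T_2$, or correctly report that the twin width of $T_1$ exceeds $k$.
\end{theorem}

Two later results cover larger classes. Ra{\ss}mann and
Schweitzer~\cite{RassmannS26} handle tournaments of VC dimension $d$ in time
$n^{O(d\log d)}$, and Neuen~\cite{Neuen26} handles tournaments that exclude an
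$h$-vertex subtournament in time $2^{2^{O(h^2)}}n^{O(1)}$. Neither bound implies
Theorem~\ref{thm:main}, and the second algorithm keeps the group-theoretic part
of~\cite{GroheN26} essentially unchanged. We know of no proof of the theorem other
than the original one.

That proof has three stages. It first reduces to tournaments in which the
$2$-dimensional Weisfeiler-Leman algorithm gives all vertices the same color. It
then selects a sequence of Weisfeiler-Leman edge colors whose strongly connected
components form coarser and coarser partitions. The third and longest stage lifts
isomorphisms from one partition to the next. It individualizes a vertex and grows
a window around it, treating one isomorphism type of boundary vertices at a time.
Each extension of the window uses two different wreath products and Miller's
algorithm for hypergraph isomorphism~\cite{Miller83b}.

We replace these stages by one closure property. Let $R$ be a binary relation that
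is invariant under the automorphisms of a tournament. A \emph{table} for $R$
stores, for all $x$ and $x'$, a coset of isomorphisms between the subtournaments
on the neighborhoods $R(x)$ and $R(x')$. The coset need not contain all such
isomorphisms. It only has to contain those that come from global automorphisms
sending $x$ to $x'$. Our main lemma (Lemma~\ref{lem:composition}) states that
\begin{center}
\emph{tables for $R$ and $S$ yield a table for the composition $RS$ in polynomial
time.}
\end{center}
Tables for relations with neighborhoods of size $O(k)$ come directly from the
Babai-Luks algorithm. Small twin width supplies enough of these relations to
connect the whole tournament, and a table entry for the whole vertex set is the
automorphism group.

Three features make the argument short. Since a table only has to account for
global automorphisms, we never need local isomorphisms to respect any auxiliary
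structure, so there is no need to record such structure by edge colors or
individualized vertices. Since we pad all neighborhoods to a common domain, one
ordinary wreath product treats all their isomorphism types at once. Finally, we
merge parts along a symmetric relation, so strong connectivity is automatic and no
homogeneity is required.

Several ingredients come from earlier work. Lemma~\ref{lem:close}, the
combinatorial fact about twin width, is a two-sided form
of~\cite[Lemmas~3.3 and~3.4]{GroheN26}, and we include their short argument for
it. Orienting a quotient by majorities between odd sets is a known device, used
in~\cite{GroheN26,RassmannS26}. Letting a wreath product act on disjoint copies of
overlapping sets, and then identifying the copies, is the method
of~\cite{ArvindPR25}, where it is traced back to~\cite{BabaiL83}. Contracting
pieces of a graph while recording their symmetries in groups goes back to
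Miller~\cite{Miller83a}, and tables are related to the solvable groupoids on the
parts of a partition in~\cite{RassmannS26}. Our contribution is the composition
lemma for tables and the derivation of the theorem from it.

Section~\ref{sec:prelim} fixes notation and states the two algorithms of Babai and
Luks that we use. Section~\ref{sec:partitions} contains the combinatorial part of
the proof, and Section~\ref{sec:algorithm} contains the composition lemma and the
algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Relations}

A \emph{tournament} $T$ is a finite loopless directed graph with exactly one edge
between any two distinct vertices. We write $V(T)$ for its vertex set, $u\to v$
for an edge, and $T[A]$ for the subtournament induced on $A\subseteq V(T)$. The
set of isomorphisms from $T$ to $T'$ is $\Iso(T,T')$, and
$\Aut(T)\coloneqq\Iso(T,T)$. Maps are composed from right to left.

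For a relation $R\subseteq A\times B$ and $x\in A$, let
$R(x)\coloneqq\{y\mid(x,y)\in R\}$. These sets are non-empty for all relations
that we consider. The \emph{composition} of $R$ with $S\subseteq B\times C$ is the
relation $RS\subseteq A\times C$ given by
\[(RS)(x)\coloneqq\bigcup_{y\in R(x)}S(y).\]
If $A=B$, then $R^n$ is the composition of $n$ copies of $R$.

\subsection{Partitions and Twin Width}

A partition $\CP$ \emph{refines} a partition $\CQ$ if each part of $\CP$ lies
inside a part of $\CQ$. Two disjoint vertex sets of a tournament $T$ are
\emph{homogeneous} if all edges between them point the same way. A
\emph{contraction sequence} of $T$ is a sequence of partitions of $V(T)$ that
starts with the partition into singletons, ends with $\{V(T)\}$, and merges two
parts in each step. It has \emph{width at most $k$} if, in each of its partitions,
every part is homogeneous to all but at most $k$ of the other parts. The
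\emph{twin width} $\tww(T)$ is the least $k$ for which such a sequence
exists~\cite{BonnetKTW22}.

\subsection{Group Theory}

A \emph{coset} is a set of bijections
$\theta\Delta=\{\theta\circ\delta\mid\delta\in\Delta\}$, where
$\theta\colon A\to B$ is a bijection and $\Delta\leq\Sym(A)$. It is represented by
$\theta$ and generators of $\Delta$. In particular, non-empty sets of isomorphisms
are output in this form. Any generating set can be reduced to at most $|A|^2$
elements in polynomial time~\cite{Seress03}, and we do so whenever we store a
coset. The \emph{join} of cosets $\theta_1\Delta_1,\dots,\theta_r\Delta_r$ of
bijections from $A$ to $B$ is the coset
\[\theta_1\big\langle\Delta_1,\dots,\Delta_r,\;
  \theta_1^{-1}\theta_2,\dots,\theta_1^{-1}\theta_r\big\rangle,\]
or the empty set if $r=0$. It contains each of the given cosets. If these all lie
in $\Iso(T,T')$, then so does their join.

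For $\Delta\leq\Sym(D)$ and $\Delta'\leq\Sym(D')$, the \emph{wreath product}
$\Delta'\wr\Delta$ is the group of all permutations of $D\times D'$ of the form
\[(a,b)\mapsto\big(\delta(a),\delta'_a(b)\big),\qquad
  \text{where }\delta\in\Delta\text{ and }\delta'_a\in\Delta'\text{ for all }a\in D.\]
It is generated by the generators of $\Delta$, acting on the first coordinate,
together with the generators of $\Delta'$, acting on one row $\{a\}\times D'$ at a
time. Subgroups, direct products and wreath products of solvable groups are
solvable. So is the automorphism group of every tournament, as noted in the
introduction.

We use two classical algorithms.

\begin{theorem}[{\cite[Corollary~3.6]{BabaiL83}}]\label{thm:solvable}
Given a solvable group $\Delta\leq\Sym(\Omega)$ and two colorings $\chi,\chi'$ of
$\Omega\times\Omega$, one can compute in polynomial time the set
\[\big\{\psi\in\Delta\;\big|\;
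  \chi'(\psi(p),\psi(q))=\chi(p,q)\text{ for all }p,q\in\Omega\big\}.\]
This set is empty or a coset $\theta\Psi$, where $\Psi$ is the stabilizer of
$\chi$ in $\Delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1]{BabaiL83}}]\label{thm:small}
For tournaments $T,T'$ with at most $d$ vertices, $\Iso(T,T')$ can be computed in
time $d^{O(\log d)}$.
\end{theorem}

\section{Close Vertices and Quotient Tournaments}\label{sec:partitions}

Fix a tournament $T$, a partition $\CQ$ of $V(T)$ and an integer $k\geq1$. In this
section we assign $O(k)$ parts of $\CQ$ to every vertex, and we define a
tournament on the parts.

As in~\cite{GroheN26}, the \emph{mixed neighbors} of vertices $u$ and $v$ are the
elements of
\[M(u,v)\coloneqq\{w\mid u\to w\to v\ \text{ or }\ v\to w\to u\}.\]
We call $u$ and $v$ \emph{close} if $M(u,v)$ meets at most $k+2$ parts of $\CQ$.
Closeness is reflexive and symmetric. We define the relation
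$C_\CQ\subseteq V(T)\times\CQ$ by
\[C_\CQ(u)\coloneqq\{Q\in\CQ\mid Q\text{ contains a vertex close to }u\}.\]

\begin{lemma}[cf.\ {\cite[Lemmas~3.3 and~3.4]{GroheN26}}]\label{lem:close}
\leavevmode
\begin{enumerate}
\item If $\tww(T)\leq k$ and $|\CQ|\geq2$, then there are two close vertices in
different parts of $\CQ$.
\item $|C_\CQ(u)|\leq4k+11$ for every $u\in V(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a contraction sequence of width at most $k$, let $\CP$ be the last
partition that refines $\CQ$. The parts $P,P'\in\CP$ that are merged next lie in
different parts of $\CQ$. Pick $u\in P$ and $v\in P'$. Any further part of $\CP$
that meets $M(u,v)$ is not homogeneous to $P\cup P'$, and there are at most $k$
such parts. So $M(u,v)$ meets at most $k+2$ parts of $\CP$, and hence at most
$k+2$ parts of $\CQ$.

(2) From each part in $C_\CQ(u)$, except the one containing $u$, choose one vertex
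close to $u$. Let $W$ be the set of chosen out-neighbors of $u$. If $w\to v$ is an
edge of $T[W]$, then $w\in M(u,v)$. The vertices of $W$ lie in distinct parts, so
all in-degrees in $T[W]$ are at most $k+2$. Thus $\binom{|W|}{2}\leq(k+2)|W|$,
which gives $|W|\leq2k+5$. Reversing all edges does not change the sets $M(u,v)$,
so the same bound holds for the chosen in-neighbors of $u$. Therefore
$|C_\CQ(u)|\leq1+2(2k+5)$.
\end{proof}

We call $\CQ$ \emph{invariant} if every automorphism of $T$ permutes its parts.

\begin{lemma}\label{lem:quotient}
If $\CQ$ is invariant, then one can compute in polynomial time a tournament
$T_\CQ$ with vertex set $\CQ$ on which $\Aut(T)$ acts by automorphisms.
\end{lemma}

\begin{proof}
For $Q\in\CQ$, start with $A\coloneqq Q$ and replace $A$ by the set of vertices of
maximum out-degree in $T[A]$ until it no longer changes. Let $\core(Q)$ be the
final set. It is non-empty and induces a tournament in which all out-degrees are
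equal. Their common value is $(|\core(Q)|-1)/2$, so $|\core(Q)|$ is odd.

For distinct $Q,Q'\in\CQ$, the number of edges between $\core(Q)$ and $\core(Q')$
is therefore odd. We put $Q\to Q'$ if most of them start in $\core(Q)$. Every
$\gamma\in\Aut(T)$ satisfies $\gamma(\core(Q))=\core(\gamma(Q))$, and hence
preserves this orientation.
\end{proof}

\section{The Isomorphism Algorithm}\label{sec:algorithm}

We first show how to compute the group $\Gamma\coloneqq\Aut(T)$ of a single
tournament $T$. Until the algorithm has finished, $\Gamma$ appears only in the
analysis.

\subsection{Composing Tables}

Let $X,Y,Z$ be tournaments on which $\Gamma$ acts by automorphisms. In the
application, each of them is $T$ or a quotient $T_\CQ$. The algorithms below are
given these tournaments, but not the actions. A relation
$R\subseteq V(X)\times V(Y)$ is \emph{invariant} if $\gamma(R(x))=R(\gamma(x))$
for all $\gamma\in\Gamma$ and $x\in V(X)$. Compositions of invariant relations are
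invariant.

\begin{definition}\label{def:table}
A \emph{table} for an invariant relation $R\subseteq V(X)\times V(Y)$ assigns to
all $x,x'\in V(X)$ a set $\Lambda(x,x')$, either empty or a coset, such that
\[\big\{\gamma|_{R(x)}\;\big|\;\gamma\in\Gamma,\ \gamma(x)=x'\big\}
  \;\subseteq\;\Lambda(x,x')\;\subseteq\;\Iso\big(Y[R(x)],Y[R(x')]\big).\]
\end{definition}

A table allows us to put coordinates on all the sets $R(x)$ so that, in these
coordinates, every automorphism acts as an element of one known solvable group.
Unused coordinates get a dummy value $\bot$, and we set $\gamma(\bot)\coloneqq\bot$
for all $\gamma\in\Gamma$.

\begin{lemma}\label{lem:coordinates}
Given an invariant relation $R\subseteq V(X)\times V(Y)$ with a table, one can
compute in polynomial time a set $D$, a solvable group $\Delta\leq\Sym(D)$ and,
for each $x\in V(X)$, a map $f_x\colon D\to R(x)\cup\{\bot\}$ whose image contains
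$R(x)$, with the following property. For all $\gamma\in\Gamma$ and $x\in V(X)$
there is a $\delta\in\Delta$ such that
\begin{equation}\label{eq:coordinates}
\gamma\circ f_x=f_{\gamma(x)}\circ\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the table. Form the undirected graph on $V(X)$ that joins $x$ and
$x'$ whenever $\Lambda(x,x')\neq\emptyset$. In each connected component $K$, choose
an element $x_K$ and take a fresh copy $Y_K$ of $Y[R(x_K)]$. For every $x\in K$,
we obtain an isomorphism $\varphi_x\colon Y_K\to Y[R(x)]$ by composing elements of
table entries, or their inverses, along a path from $x_K$ to $x$. Let $\Delta_K$
be the group generated by the sets
\[\varphi_{x'}^{-1}\circ\Lambda(x,x')\circ\varphi_x\qquad(x,x'\in K).\]
Each of these sets is empty or a known coset, so we have generators for
$\Delta_K$. Moreover, $\Delta_K\leq\Aut(Y_K)$, so $\Delta_K$ is solvable.

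Let $D$ be the disjoint union of the sets $V(Y_K)$, and let
$\Delta\coloneqq\prod_K\Delta_K$. For $x\in K$, let $f_x$ agree with $\varphi_x$
on $V(Y_K)$ and take the value $\bot$ elsewhere.

Now let $\gamma\in\Gamma$ and $x\in K$. Since
$\gamma|_{R(x)}\in\Lambda(x,\gamma(x))$, we have $\gamma(x)\in K$ and
$\varphi_{\gamma(x)}^{-1}\circ\gamma\circ\varphi_x\in\Delta_K$. Extend this
permutation by the identity to get $\delta\in\Delta$. Then~\eqref{eq:coordinates}
holds on $V(Y_K)$, and both of its sides are $\bot$ on the rest of $D$.
\end{proof}

An element of $(RS)(x)$ can be described by two coordinates, the first for some
$y\in R(x)$ and the second for a position in $S(y)$. This gives the main lemma.

\begin{lemma}[Composition Lemma]\label{lem:composition}
Given invariant relations $R\subseteq V(X)\times V(Y)$ and
$S\subseteq V(Y)\times V(Z)$, each with a table, one can compute a table for $RS$
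in polynomial time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:coordinates} provides $D$, $\Delta$ and maps $f_x$ for $R$, as well
as $D'$, $\Delta'$ and maps $g_y$ for $S$. Let $g_\bot$ be the constant map on
$D'$ with value $\bot$, which trivially satisfies~\eqref{eq:coordinates}. For
$x\in V(X)$, define
\[h_x\colon D\times D'\to(RS)(x)\cup\{\bot\},\qquad
  h_x(a,b)\coloneqq g_{f_x(a)}(b).\]
The image of $h_x$ contains $(RS)(x)$. We pull $Z$ back along $h_x$ to a coloring
$\chi_x$ of the pairs of points $p,q\in D\times D'$. If $h_x(p)$ or $h_x(q)$ is
$\bot$, then $\chi_x(p,q)\coloneqq\bot$. Otherwise $\chi_x(p,q)$ records which of
$h_x(p)=h_x(q)$, $h_x(p)\to h_x(q)$ and $h_x(q)\to h_x(p)$ holds.

For $x,x'\in V(X)$, use Theorem~\ref{thm:solvable} to compute the set $\Phi(x,x')$
of all $\psi$ in the solvable group $\Delta'\wr\Delta$ that carry $\chi_x$ to
$\chi_{x'}$. Each such $\psi$ induces an isomorphism
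\[\overline\psi\colon Z[(RS)(x)]\to Z[(RS)(x')],\qquad
  h_x(p)\mapsto h_{x'}(\psi(p)).\]
Indeed, the colors of the pairs $(p,p)$ show that $h_x(p)=\bot$ if and only if
$h_{x'}(\psi(p))=\bot$. The color for equality makes $\overline\psi$ well defined
and injective. It is surjective because $\psi$ is, and the remaining two colors
show that it preserves edges.

Let $\Lambda(x,x')\coloneqq\{\overline\psi\mid\psi\in\Phi(x,x')\}$. Passing from
$\psi$ to $\overline\psi$ respects composition. So if $\Phi(x,x')=\theta\Psi$ is
non-empty, where $\Psi=\Phi(x,x)$, then $\Lambda(x,x')$ is the coset represented
by $\overline\theta$ and the maps induced by the generators of $\Psi$.

It remains to check the first inclusion in Definition~\ref{def:table}. Let
$\gamma\in\Gamma$ with $\gamma(x)=x'$. By~\eqref{eq:coordinates}, there are
$\delta\in\Delta$ and, for every $a\in D$, some $\delta'_a\in\Delta'$ such that
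\[\gamma\circ f_x=f_{x'}\circ\delta\qquad\text{and}\qquad
  \gamma\circ g_{f_x(a)}=g_{\gamma(f_x(a))}\circ\delta'_a.\]
The element $\psi\colon(a,b)\mapsto(\delta(a),\delta'_a(b))$ of $\Delta'\wr\Delta$
then satisfies
\[\gamma\big(h_x(a,b)\big)
  =g_{\gamma(f_x(a))}\big(\delta'_a(b)\big)
  =g_{f_{x'}(\delta(a))}\big(\delta'_a(b)\big)
  =h_{x'}\big(\psi(a,b)\big).\]
Since $\gamma$ acts as an automorphism of $Z$, it follows that $\psi\in\Phi(x,x')$
and that $\overline\psi=\gamma|_{(RS)(x)}$.
\end{proof}

The auxiliary domain $D\times D'$ is discarded at the end of the proof. If the
tournaments have at most $n$ vertices, then every table consists of at most $n^2$
cosets, each on at most $n$ points and with at most $n^2$ generators. Hence the
lemma can be applied polynomially many times in polynomial total time.

\subsection{Computing Automorphisms and Isomorphisms}

\begin{theorem}\label{thm:aut}
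Given a tournament $T$ of order $n$ and an integer $k\geq1$, one can in time
$k^{O(\log k)}\cdot n^{O(1)}$ either compute $\Aut(T)$ or correctly report that
$\tww(T)>k$. Which outcome occurs depends only on $k$ and the isomorphism type of
$T$.
\end{theorem}

\begin{proof}
Let $V\coloneqq V(T)$. We maintain an invariant partition $\CQ$ of $V$ and a table
for the \emph{incidence relation} $I_\CQ\subseteq V(T_\CQ)\times V$, defined by
$I_\CQ(Q)\coloneqq Q$. Initially $\CQ$ is the partition into singletons, and each
table entry consists of the unique bijection between two singletons. As long as
$|\CQ|\geq2$, we perform the following round.

\begin{enumerate}
\item Let $H$ be the undirected graph on $V$ in which distinct vertices are
adjacent if they are close with respect to $\CQ$ or lie in the same part of $\CQ$.
Let $\CQ^+$ be the partition into connected components of $H$. If $\CQ^+=\CQ$,
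report that $\tww(T)>k$ and stop.
\item Compute a table for $C_\CQ\subseteq V\times V(T_\CQ)$ by
Theorem~\ref{thm:small}, taking as the entry for $u,u'\in V$ the whole set
$\Iso\big(T_\CQ[C_\CQ(u)],T_\CQ[C_\CQ(u')]\big)$.
\item Let $R\coloneqq C_\CQ I_\CQ\subseteq V\times V$. Compute a table $\Lambda$
for $R^n$ by $n$ applications of Lemma~\ref{lem:composition}.
\item Form a table for $I_{\CQ^+}$ whose entry for $Q,Q'\in\CQ^+$ is the join of
the non-empty sets $\Lambda(u,u')$ with $u\in Q$ and $u'\in Q'$. Replace $\CQ$ by
$\CQ^+$.
\end{enumerate}

A report in Step~1 is correct by Lemma~\ref{lem:close}(1). Since $\CQ$ is
invariant, automorphisms of $T$ preserve closeness. So $\CQ^+$ and $C_\CQ$ are
invariant, and Step~2 produces a table by Lemma~\ref{lem:quotient}.

To justify Step~4, note that $R(u)$ is the union of the parts of $\CQ$ that
contain a vertex close to $u$. This set contains $u$ and all its neighbors in $H$,
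and it lies within the component of $u$. Hence $R^n(u)$ is exactly the part of
$\CQ^+$ containing $u$. The entry formed for $Q,Q'$ therefore lies in
$\Iso(T[Q],T[Q'])$. If $\gamma\in\Gamma$ maps $Q$ to $Q'$, then this entry
contains $\gamma|_Q$, because $\gamma|_Q\in\Lambda(u,\gamma(u))$ for any $u\in Q$.
So Step~4 produces a table.

Every completed round decreases $|\CQ|$. Unless the algorithm stops in Step~1, it
reaches $\CQ=\{V\}$ in fewer than $n$ rounds. The table then has a single entry,
and both bounds on this entry in Definition~\ref{def:table} are equal to
$\Aut(T)$. We output it.

By Lemma~\ref{lem:close}(2), Step~2 makes $n^2$ calls to Theorem~\ref{thm:small}
on tournaments with at most $4k+11$ vertices. All other work takes polynomial
time, which gives the stated bound. Finally, the sequence of partitions is defined
from $T$ and $k$ without any choices. So whether the algorithm stops in Step~1
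depends only on $k$ and the isomorphism type of $T$.
\end{proof}

We pass from automorphisms to isomorphisms by a standard construction, which is
attributed to Babai in~\cite{ArvindPR25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_3$ be a copy of $T_2$, with an isomorphism $\kappa\colon T_2\to T_3$. We
may assume that the sets $V_i\coloneqq V(T_i)$ are disjoint. Let $T$ be the
tournament obtained from $T_1,T_2,T_3$ by adding all edges from $V_1$ to $V_2$,
from $V_2$ to $V_3$, and from $V_3$ to $V_1$. If $T_1$ and $T_2$ have twin width
at most $k$, then so does $T$. To see this, contract $T_1$, $T_2$ and $T_3$ one
after another, noting that subsets of different $V_i$ are homogeneous. The last
two merges leave at most two parts, and $k\geq1$.

Apply Theorem~\ref{thm:aut} to $T$, and suppose first that it returns $\Aut(T)$.
An automorphism that maps $V_1$ onto $V_2$ restricts to an isomorphism from $T_1$
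to $T_2$. Conversely, every $\varphi\in\Iso(T_1,T_2)$ extends to such an
automorphism, by $\kappa$ on $V_2$ and by $(\kappa\circ\varphi)^{-1}$ on $V_3$. We
find the set of these automorphisms by applying Theorem~\ref{thm:solvable} to the
solvable group $\Aut(T)$ and the indicator functions of $V_1\times V_1$ and
$V_2\times V_2$. Restricting the result to $V_1$ gives $\Iso(T_1,T_2)$.

Now suppose that the algorithm reports $\tww(T)>k$. Repeat the construction and
the algorithm with $T_1$ in place of $T_2$. If the report is the same, then
$\tww(T_1)>k$. If not, then the last assertion of Theorem~\ref{thm:aut} shows that
$T_1$ and $T_2$ are not isomorphic, and we return the empty set.
\end{proof}

\section{Conclusion}

We have derived the theorem of Grohe and Neuen from the fact that tables can be
composed. The algorithm runs in polynomial time apart from $O(n^3)$ isomorphism
computations for tournaments with at most $4k+11$ vertices. In the computation of
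$\Aut(T)$, twin width is used only through Lemma~\ref{lem:close}(1), to ensure
that each round merges some parts.

The composition lemma holds for arbitrary tournaments. It may therefore also
shorten the group-theoretic parts of~\cite{Neuen26,RassmannS26}, although we have
not worked this out. Another question is whether the choices in
Lemma~\ref{lem:coordinates} can be made canonically at little cost, so that an
equally short argument computes canonical forms within the same time bound.

\end{document}
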